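\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\A}{\mathbf{A}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remi}[thm]{Reminder}
\newtheorem{quest}[thm]{Question}

\title{Finite $p$-groups as Galois groups over Hilbertian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is not known whether every finite $p$-group is a Galois group over every Hilbertian field $K$. We answer this question in part, under a condition that involves only the algebraic numbers in $K$ and requires no root of unity to lie in $K$. For $p=2$, the condition holds whenever these algebraic numbers admit finitely many orderings. The main step, based on Ramsey's theorem, shows in particular that every finite $2$-group is a regular Galois group over every field of characteristic different from $2$ with finitely many square classes.
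\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $k$ a field. We say that $G$ is \textit{realisable} over $k$ if it is the Galois group of an extension of $k$. We say that it is \textit{regular} over $k$ if it is the Galois group of an extension of $k(t)$ in which $k$ is algebraically closed. A group that is regular over $k$ is realisable over every Hilbertian field containing $k$.

All finite groups are expected to be realisable over all Hilbertian fields, see \cite{DD}. This is classical for abelian groups (see \cite{KL}) and more generally for semiabelian groups \cite{Den}. It holds for all groups if the field contains a large field, by work of Harbater and Pop \cite{Pop}. Over a global field, all $p$-groups and indeed all solvable groups are realisable, by theorems of Scholz, Reichardt and Shafarevich \cite[Chapter IX, \S6]{NSW}. Their proofs depend on Chebotarev's theorem and give no regular extension of $\Q(t)$. They therefore leave the following question open.

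\begin{quest}\label{question}
Is every finite $p$-group realisable over every Hilbertian field?
\end{quest}

In positive characteristic the answer is yes, as a consequence of the case of global function fields. In characteristic zero we obtain a partial answer, stated in terms of the following notion.

\begin{defi}
An extension $l/k$ is \textit{split at infinity} if every ordering of $k$ extends to $l$.
\end{defi}

Extensions of odd degree are split at infinity. A quadratic extension $k(\sqrt a)/k$ is so exactly when $a$ is totally positive, that is, positive for all orderings of $k$.

\begin{thm}\label{hilbertian}
Let $p$ be a prime number, $K$ a Hilbertian field of characteristic zero and $k$ the algebraic closure of $\Q$ in $K$. Assume the following:
\begin{enumerate}[label=($\star$), ref=$\star$]
\item\label{star} \textit{Either $k$ has infinitely many cyclic extensions of degree $p$ that are split at infinity, or $k(\mu_p)$ has only finitely many cyclic extensions of degree $p$.}
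\end{enumerate}
Then every finite $p$-group is realisable over $K$.
\end{thm}

For $p=2$, this reads as follows.

\begin{cor}\label{twogroups}
Every finite $2$-group is realisable over $K$, except possibly when $k$ has both infinitely many orderings and only finitely many totally positive square classes. In particular, every finite $2$-group is realisable over $K$ if $k$ has finitely many orderings, for instance if $K$ contains a totally imaginary number field.
\end{cor}

The two alternatives in (\ref{star}) call for different constructions. Under the second one, the extension comes from geometry. The closest earlier result that we know is due to Sonn \cite{Son}. He used the local-global principle for the Brauer group of a rational function field to show that $p$-groups are regular over the maximal pronilpotent extension of $\Q^{\mathrm{ab}}$. Every element of that field is a $p$-th power, so that the local obstructions vanish. We show that it suffices for these obstructions to lie in finite groups, and that the branch points may then be taken from any large enough set.

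\begin{thm}\label{regular}
Let $G$ be a nontrivial finite $p$-group of exponent $N$ and $s\geq1$ an integer. There is an integer $n(G,s)$ such that the following assertions hold for every field $k$ of characteristic different from $p$.
\begin{enumerate}[label=(\arabic*)]
\item Let $S$ be a finite set of at least $n(G,s)$ closed points of $\A^1_k\setminus\{0\}$. Assume that each of their residue fields contains $\mu_N$ and has at most $p^s$ classes modulo $p$-th powers. Then $k(t)$ has a Galois extension with group $G$ that is unramified outside $S$ and totally split at $0$.
\item If $k(\mu_p)^\times/(k(\mu_p)^\times)^p$ is finite, then $G$ is regular over $k$.
\end{enumerate}
\end{thm}

The proof starts from a presentation of a Galois group with restricted ramification, modelled on that of Koch over number fields \cite[Chapter 11]{Koch}. It has one generator for each point of $S$, which is required to commute with $s$ words. We have no control over these words. However, Ramsey's theorem provides a large set of generators on which the coefficients of their Magnus expansions depend only on the relative order of the indices. We cut this set into consecutive blocks whose length is a power of $p$, and we send all members of a block to the same generator of $G$. The relations then hold because binomial coefficients vanish modulo $p$. The idea of starting with far more generators than needed, and of killing obstructions in a quotient, goes back to Shafarevich's shrinking procedure \cite[Chapter IX, \S6]{NSW}. Here no density theorem is used to choose the ramified places.

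Under the first alternative in (\ref{star}), the extension is already defined over $k$.

\begin{thm}\label{algebraic}
Let $k$ be an algebraic extension of $\Q$ having infinitely many cyclic extensions of degree $p$ that are split at infinity. Then every finite $p$-group is realisable over $k$.
\end{thm}

Such a field $k$ need not be Hilbertian. The proof combines class field theory with a theorem of Harpaz and Wittenberg \cite{HW}. For maximal pro-$p$ Galois groups of algebraic extensions of $\Q$ in the opposite, finitely generated case, we refer to Efrat \cite{Efr}.

These results do not settle Question \ref{question} in full. Condition (\ref{star}) fails for the Pythagorean closure of $\Q$ when $p=2$, and for the maximal $p$-extension of $\Q$ when $p$ is odd.

\subsection*{Outline of the paper}

Section \ref{secPREL} gathers the facts on embedding problems and Galois cohomology that we use. Section \ref{secCRIT} is purely combinatorial. It contains Theorem \ref{ramsey}, which gives a sufficient condition on a presentation for a pro-$p$ group to surject onto $G$.

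The main results are proved in Section \ref{secMAIN}. The presentation mentioned above is established in \S\ref{subsecPRES}, and Theorem \ref{regular} is deduced from it in \S\ref{subsecREG}. Theorem \ref{algebraic} is the object of \S\ref{subsecALG}, and \S\ref{subsecHILB} puts the two theorems together. Section \ref{secREST} describes the case that our method does not reach.

\section{Preliminaries}\label{secPREL}

\subsection{Notations}

A prime number $p$ is fixed throughout. Homomorphisms of profinite groups are continuous and generators are topological generators. The free pro-$p$ group on $x_1,\dots,x_n$ is written $\mathcal F_n$. The Frattini subgroup of a finite $p$-group $G$ is written $\Phi(G)$. A subgroup of $G$ that surjects onto $G/\Phi(G)$ is equal to $G$. In particular, this applies to a subgroup containing a conjugate of each member of a generating set.

The absolute Galois group of a field $E$ is written $\Gamma_E$, and its maximal pro-$p$ quotient $\Gamma_E(p)$. We abbreviate $\coh^i(\Gamma_E,\Z/p\Z)$ to $\coh^i(E)$. The group $\Gamma_E(p)$ has rank $\dim\coh^1(E)$. If this rank is finite, a minimal presentation has at most $\dim\coh^2(E)$ relations. Indeed, inflation from $\Gamma_E(p)$ to $\Gamma_E$ is injective in degree two, see \cite[Chapter III, \S9]{NSW} for presentations of pro-$p$ groups.

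Let $k$ be an algebraic extension of $\Q$ and $v$ a place of $k$. We let $k_v$ be the union of the completions $F_v$, where $F$ runs over the number fields contained in $k$. Thus $\Gamma_{k_v}=\bigcap_F\Gamma_{F_v}$. A homomorphism from $\Gamma_k$ (resp.\ $\Gamma_{k_v}$) to a finite group extends to $\Gamma_F$ (resp.\ $\Gamma_{F_v}$) when $F$ is large enough. A place $v$ above a prime number $\ell$ is called \textit{$p$-finite} if the supernatural number $[k_v:\Q_\ell]$ is not divisible by $p^\infty$. In that case $[k_v:F_v]$ is prime to $p$ for all large $F$, so that $\Gamma_{k_v}$ surjects onto $\Gamma_{F_v}(p)$.

\subsection{Central embedding problems}

Let $H$ be a finite $p$-group and $Z$ a central subgroup of order $p$, which we identify with $\Z/p\Z$. Let $\overline\rho:\Gamma_E\to H/Z$ be a homomorphism and $\lambda:\Gamma_E\to H$ a continuous map lifting it. The cocycle
\begin{equation}\label{cocycle}
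(\sigma,\sigma')\longmapsto\lambda(\sigma)\lambda(\sigma')\lambda(\sigma\sigma')^{-1}
\end{equation}
defines a class $o(\overline\rho)\in\coh^2(E)$ that does not depend on $\lambda$. This class vanishes if and only if $\overline\rho$ lifts to a homomorphism $\Gamma_E\to H$. Any two such lifts differ by an element of $\coh^1(E)$.

\subsection{Rational function fields}\label{subsecFAD}

Let $k$ be a field of characteristic different from $p$. For each closed point $P$ of $\mathbf P^1_k$, we denote its residue field by $\kappa(P)$ and we choose a decomposition group $D_P\subset\Gamma_{k(t)}$, with inertia subgroup $I_P$. The maximal pro-$p$ quotient of $I_P$ is isomorphic to $\Z_p$, and we choose $\tau_P\in I_P$ mapping to a generator of it. A homomorphism to a $p$-group is then unramified at $P$ if and only if it kills $\tau_P$.

\begin{remi}[Faddeev, {\cite[Corollary 6.9.3]{GS}}]\label{faddeev}
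For $i\geq1$, residues give an exact sequence
$$0\longrightarrow\coh^i(k)\longrightarrow\coh^i(k(t))\longrightarrow\bigoplus_{P}\coh^{i-1}\bigl(\kappa(P),\Z/p\Z(-1)\bigr)\longrightarrow0,$$
where $P$ runs over the closed points of $\A^1_k$. For $i=1$, the summand at $P$ is $\Hom(I_P,\Z/p\Z)^{D_P}$ and the residue is the restriction to $I_P$. For $i=2$, the residue at $P$ vanishes on any class whose restriction to $D_P$ is inflated from $D_P/I_P$.
\end{remi}

Moreover, the map $\coh^i(k)\to\coh^i(D_0,\Z/p\Z)$ is injective, because $D_0\to\Gamma_k$ has a section.

\subsection{Local fields and number fields}

\begin{remi}[{\cite[Chapters VII--IX]{NSW}}]\label{cft}
Let $\ell$ be a prime number and $F$ a number field.
\begin{enumerate}[label=(\roman*)]
\item If $E/\Q_\ell$ is finite, then $\coh^2(E)$ has dimension at most one, and it is killed by every finite extension of $E$ of degree divisible by $p$.
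\item If $E/\Q_\ell$ is algebraic of degree divisible by $p^\infty$, then $\Gamma_E(p)$ is a free pro-$p$ group.
\item A class in $\coh^2(F)$ vanishes in $\coh^2(F_w)$ for almost all places $w$. It is zero if it vanishes at all places.
\item For every finite set $W$ of places of $F$, the map $\coh^1(F)\to\prod_{w\in W}\coh^1(F_w)$ is surjective.
\end{enumerate}
\end{remi}

Assertion (iii) follows from the Albert--Brauer--Hasse--Noether theorem over $F(\mu_p)$. Assertion (iv) is the Grunwald--Wang theorem, which has no special case in prime degree. We also need its analogue for nonabelian $p$-groups.

\begin{thm}[Harpaz--Wittenberg]\label{HW}
Let $G$ be a finite $p$-group, $F$ a number field and $W$ a finite set of finite places of $F$ not dividing $p$. Given homomorphisms $\rho_w:\Gamma_{F_w}\to G$ for $w\in W$, there is a homomorphism $\Gamma_F\to G$ whose restriction to each $\Gamma_{F_w}$ is conjugate to $\rho_w$.
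\end{thm}

This is \cite[Théorème B]{HW} combined with the work of Lucchini Arteche \cite{LA} on the Brauer--Manin obstruction, as in the corollary of \cite{HW} on Grunwald's problem.

\section{A surjectivity criterion}\label{secCRIT}

The aim of this section is the following statement. No assumption is made on the words that occur in it.

\begin{thm}\label{ramsey}
Let $G$ be a finite $p$-group and $s\geq1$. There is an integer $n(G,s)$ with the following property. Let $n\geq n(G,s)$, and let $r_i$ and $w_{j,i}$, for $1\leq i\leq s$ and $1\leq j\leq n$, be elements of $\mathcal F_n$. Then there exists a surjective homomorphism $\varphi:\mathcal F_n\to G$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\varphi(r_i)=1$ for all $i$;
\item $\varphi(x_j)$ commutes with $\varphi(w_{j,i})$ for all $i$ and $j$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g_1,\dots,g_d$ generate $G$. The augmentation ideal of $\Fp[G]$ is nilpotent, and we choose $c\geq1$ such that its $c$-th power is zero. We also choose a power $q$ of $p$ with $q\geq c$, so that
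\begin{equation}\label{binomial}
\binom qe\equiv0\pmod p\qquad\text{for }1\leq e\leq c-1.
\end{equation}

Consider the Magnus homomorphism $\mathcal F_n\to\Fp\langle\!\langle X_1,\dots,X_n\rangle\!\rangle^\times$, given by $x_j\mapsto1+X_j$. For $w\in\mathcal F_n$, let $\mu(w;l_1,\dots,l_m)$ be the coefficient of $X_{l_1}\cdots X_{l_m}$ in the image of $w$. The constant coefficient is $1$. For every homomorphism $\varphi:\mathcal F_n\to G$, we have in $\Fp[G]$
\begin{equation}\label{magnus}
\varphi(w)=\sum_{0\leq m<c}\ \sum_{l_1,\dots,l_m}\mu(w;l_1,\dots,l_m)\,(\varphi(x_{l_1})-1)\cdots(\varphi(x_{l_m})-1).
\end{equation}

Let $A=\{a_1<\dots<a_e\}$ be a subset of $\{1,\dots,n\}$ with $1\leq e\leq c$. We define its \textit{colour} to be the family of coefficients
$$\mu(r_i;a_{u_1},\dots,a_{u_m})\qquad\text{and}\qquad\mu(w_{a_u,i};a_{u_1},\dots,a_{u_m}),$$
indexed by $i\leq s$, $m<c$ and $u,u_1,\dots,u_m\in\{1,\dots,e\}$. The number of possible colours is bounded in terms of $p$, $c$ and $s$. We apply Ramsey's theorem \cite{Ram} successively for $e=1,\dots,c$. It yields an integer $n(G,s)$ such that, for $n\geq n(G,s)$, there is a subset $J\subset\{1,\dots,n\}$ of cardinality $dq$ in which any two subsets of the same cardinality $e\leq c$ have the same colour.

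Cut $J$ into consecutive blocks $J_1<\dots<J_d$ of cardinality $q$. Define $\varphi$ by
$$\varphi(x_l)=g_\beta\ \text{ if }l\in J_\beta,\qquad\varphi(x_l)=1\ \text{ if }l\notin J.$$
This homomorphism is surjective, and only indices in $J$ contribute to (\ref{magnus}).

We first check (a). For a nonempty $A\subset J$ with $|A|<c$, let $\Sigma(A)$ be the sum of the terms of (\ref{magnus}), for $w=r_i$, such that $\{l_1,\dots,l_m\}=A$. Suppose that $A$ and $A'$ meet each block $J_\beta$ in the same number $e_\beta$ of elements. The increasing bijection $A\to A'$ then respects the blocks. It also preserves the coefficients, since $A$ and $A'$ have the same colour. Hence $\Sigma(A)=\Sigma(A')$. The number of sets with given $(e_\beta)$ is $\prod_\beta\binom q{e_\beta}$, which is divisible by $p$ by (\ref{binomial}). Only the constant term of (\ref{magnus}) remains, so that $\varphi(r_i)=1$.

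We now check (b). There is nothing to prove if $j\notin J$, so assume that $j\in J_\alpha$. For $A\subset J$ with $j\in A$ and $|A|\leq c$, let $\Sigma_j(A)$ be the sum of the terms of (\ref{magnus}), for $w=w_{j,i}$, such that $\{j,l_1,\dots,l_m\}=A$. Suppose that $A\cap J_\alpha=A'\cap J_\alpha$, and that $A$ and $A'$ meet each other block $J_\beta$ in the same number $e_\beta$ of elements. The increasing bijection $A\to A'$ then respects the blocks and fixes $j$, so that $\Sigma_j(A)=\Sigma_j(A')$. The number of sets with these data is $\prod_{\beta\neq\alpha}\binom q{e_\beta}$, and $e_\beta\leq c-1$ for all $\beta\neq\alpha$. By (\ref{binomial}), this number is divisible by $p$ unless all these $e_\beta$ vanish. Therefore
$$\varphi(w_{j,i})=\sum_{j\in A\subset J_\alpha,\ |A|\leq c}\Sigma_j(A).$$
The right-hand side is a polynomial in $g_\alpha$, so it commutes with $g_\alpha=\varphi(x_j)$.
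\end{proof}

\begin{cor}\label{local}
Let $\ell$ be a prime number and $E$ an algebraic extension of $\Q_\ell$.
\begin{enumerate}[label=(\alph*)]
\item If $\coh^1(E)\neq0$, then $\Gamma_E$ surjects onto $\Z_p$.
\item If $\coh^1(E)$ is infinite, then $\Gamma_E$ surjects onto every finite $p$-group.
\end{enumerate}
\end{cor}

\begin{proof}
If $p^\infty$ divides $[E:\Q_\ell]$, both assertions follow from (ii) of Reminder \ref{cft}. Otherwise, $\Gamma_E$ surjects onto $\Gamma_{E_0}(p)$ for all large finite subextensions $E_0/\Q_\ell$ of $E$. The unramified $\Z_p$-extension of $E_0$ then gives (a).

If moreover $\coh^1(E)=\varinjlim\coh^1(E_0)$ is infinite, the rank of $\Gamma_{E_0}(p)$ is unbounded. By (i) of Reminder \ref{cft}, this group has at most one defining relation. Assertion (b) thus follows from (a) of Theorem \ref{ramsey} with $s=1$.
\end{proof}

\section{Proof of the main results}\label{secMAIN}

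\subsection{A presentation}\label{subsecPRES}

Let $k$ be a field of characteristic different from $p$ and $N>1$ a power of $p$. Let $S=\{P_1,\dots,P_n\}$ be a set of closed points of $\A^1_k\setminus\{0\}$. We assume that each $\kappa(P_j)$ contains $\mu_N$ and has at most $p^s$ classes modulo $p$-th powers. We write $D_j$, $I_j$ and $\tau_j$ for the objects attached to $P_j$ in \S\ref{subsecFAD}, while $D_0$ still denotes the decomposition group at the origin.

Let $\Pi$ be the largest pro-$p$ quotient of $\Gamma_{k(t)}$ that kills $D_0$, the elements $\tau_j^N$, and the groups $I_P$ for all closed points $P\in\A^1_k\setminus S$. Define
$$\pi:\mathcal F_n\longrightarrow\Pi,\qquad x_j\longmapsto\tau_j.$$
This map is surjective. Indeed, a character $\Pi\to\Z/p\Z$ that kills all $\tau_j$ is unramified on $\A^1_k$. It therefore comes from $\coh^1(k)$ by Reminder \ref{faddeev}, and it is zero since it kills $D_0$.

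By Kummer theory, the group $\Gamma_{\kappa(P_j)}(p)$ is generated by $s$ elements. The image of $D_j$ in $\Pi$ is thus generated by $\tau_j$ and $s$ further elements. We choose preimages $w_{j,1},\dots,w_{j,s}\in\mathcal F_n$ of the latter.

\begin{prop}\label{presentation}
Let $H$ be a finite $p$-group and $\varphi:\mathcal F_n\to H$ a homomorphism. Assume that, for all $i$ and $j$, the element $h_j=\varphi(x_j)$ satisfies $h_j^N=1$ and commutes with $\varphi(w_{j,i})$. Then $\varphi$ factors through $\pi$.
\end{prop}

\begin{proof}
We argue by induction on $|H|$, the case $H=1$ being clear. Let $Z\subset H$ be a central subgroup of order $p$. By induction, the reduction of $\varphi$ modulo $Z$ is $\overline\rho\circ\pi$ for some $\overline\rho:\Pi\to H/Z$. We view $\overline\rho$ as a homomorphism on $\Gamma_{k(t)}$.

Let $H_j\subset H$ be the preimage of $\overline\rho(D_j)$. It is generated by $Z$, $h_j$ and the $\varphi(w_{j,i})$, so $h_j$ is central in $H_j$. The completion of $k(t)$ at $P_j$ contains $\mu_N$. Adjoining an $N$-th root of a uniformiser thus gives a character $\theta_j:D_j\to\Z/N\Z$, which we normalise by $\theta_j(\tau_j)=1$. Since $h_j^N=1$, the map $h_j^{\theta_j}$ is a homomorphism from $D_j$ to the centre of $H_j$.

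We claim that $o(\overline\rho)=0$. At a point $P\in\A^1_k\setminus S$, the homomorphism $\overline\rho$ is unramified, so the residue of $o(\overline\rho)$ vanishes. At $P_j$, consider the homomorphism
$$\overline\rho_j=\overline\rho|_{D_j}\cdot h_j^{-\theta_j}:D_j\longrightarrow H_j/Z.$$
It kills $\tau_j$, hence it is unramified. If $\lambda:D_j\to H_j$ is a continuous map lifting $\overline\rho|_{D_j}$, then $\lambda h_j^{-\theta_j}$ lifts $\overline\rho_j$ and has the same cocycle (\ref{cocycle}). The restriction of $o(\overline\rho)$ to $D_j$ is therefore $o(\overline\rho_j)$, which is inflated from $D_j/I_j$. So the residue at $P_j$ vanishes as well. By Reminder \ref{faddeev}, the class $o(\overline\rho)$ comes from $\coh^2(k)$. Its restriction to $D_0$ is zero because $\overline\rho$ kills $D_0$, and the claim follows.

Let $\rho:\Gamma_{k(t)}\to H$ be a homomorphism lifting $\overline\rho$. For a closed point $P\in\A^1_k\setminus S$, let $\varepsilon_P$ be the restriction of $\rho$ to $I_P$. For $P=P_j$, let $\varepsilon_P$ be the restriction to $I_j$ of the homomorphism $\rho|_{D_j}\cdot h_j^{-\theta_j}$. Each $\varepsilon_P$ takes values in the central subgroup $Z$ and extends to a homomorphism $D_P\to H$. Hence it belongs to $\Hom(I_P,Z)^{D_P}$. Almost all $\varepsilon_P$ are trivial, so Reminder \ref{faddeev} provides a character $\chi:\Gamma_{k(t)}\to Z$ restricting to $\varepsilon_P$ for all $P$.

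Replace $\rho$ by $\rho\chi^{-1}$. Then $\rho$ is unramified on $\A^1_k\setminus S$ and $\rho(\tau_j)=h_j$ for all $j$. Its restriction to $D_0$ is an unramified character with values in $Z$, that is, a character of $\Gamma_k$. Dividing $\rho$ by this constant character changes nothing on inertia groups and makes $\rho$ trivial on $D_0$. Now $\rho$ factors through $\Pi$. The homomorphisms $\rho\circ\pi$ and $\varphi$ agree on the $x_j$, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{regular}}\label{subsecREG}

We take for $n(G,s)$ the integer of Theorem \ref{ramsey}, and we begin with (1). Keep the notations of \S\ref{subsecPRES}. Let $r_1=\dots=r_s\in\mathcal F_n$ be a preimage under $\pi$ of the image of $\tau_\infty$. Theorem \ref{ramsey} gives a surjection $\varphi:\mathcal F_n\to G$ that kills $r_1$ and such that $\varphi(x_j)$ commutes with $\varphi(w_{j,i})$ for all $i$ and $j$. As $G$ has exponent $N$, Proposition \ref{presentation} shows that $\varphi$ factors through a surjection $\Pi\to G$. The corresponding extension of $k(t)$ is totally split at $0$ and unramified on $\A^1_k\setminus S$, by definition of $\Pi$. It is unramified at $\infty$ since $\varphi(r_1)=1$. This proves (1).

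An extension of $k(t)$ that is totally split at a rational point embeds into $k(\!(t)\!)$, so $k$ is algebraically closed in it. To prove (2), it is thus enough to find one integer $s$ and infinitely many closed points satisfying the hypothesis of (1).

If $k$ is finite, we take $s=1$ and the points whose degree is a multiple of $[k(\mu_N):k]$. Assume that $k$ is infinite. The extension $k(\mu_N)/k(\mu_p)$ is Galois of $p$-power degree. So $\Gamma_{k(\mu_N)}(p)$ is an open subgroup of the finitely generated group $\Gamma_{k(\mu_p)}(p)$. It is therefore finitely generated, and $k(\mu_N)$ has at most $p^s$ classes modulo $p$-th powers for some $s\geq 1$. If $\zeta$ is a primitive $N$-th root of unity, the elements $\zeta+a$, for $a\in k$, define infinitely many closed points with residue field $k(\mu_N)$.\qed

\subsection{Proof of Theorem \ref{algebraic}}\label{subsecALG}

In this subsection, $k$ is an algebraic extension of $\Q$ and $G$ is a finite $p$-group. We start with a lifting statement for fields with few $p$-finite places.

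\begin{lem}\label{lifting}
Let $T$ be a finite set of places of $\Q$, containing the real place, such that all $p$-finite places of $k$ lie above $T$. Let $F\subset k$ be a number field and $\psi:\Gamma_F\to G/\Phi(G)$ a homomorphism. Assume that, for each place $w$ of $F$ above $T$, the restriction of $\psi$ to $\Gamma_{F_w}$ lifts to a homomorphism $\rho_w:\Gamma_{F_w}\to G$. Then the restriction of $\psi$ to $\Gamma_k$ lifts to a homomorphism $\Gamma_k\to G$.
\end{lem}

\begin{proof}
Choose normal subgroups $\Phi(G)=\Phi_0\supset\dots\supset\Phi_m=1$ of $G$ with successive quotients of order $p$. Then $\Phi_e/\Phi_{e+1}$ is central in $G/\Phi_{e+1}$. We allow ourselves to enlarge the number field $F$ inside $k$, restricting $\psi$ and the $\rho_w$ accordingly. We show by induction on $e$ that, for $F$ large enough, $\psi$ has a lift $\psi_e:\Gamma_F\to G/\Phi_e$ whose restriction at each $w$ above $T$ is conjugate to $\rho_w$ modulo $\Phi_e$. We start from $\psi_0=\psi$, and the case $e=m$ proves the lemma.

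Assume that $\psi_e$ is given. The obstruction $o(\psi_e)\in\coh^2(F)$ to lifting it to $G/\Phi_{e+1}$ vanishes at all places above $T$. By (iii) of Reminder \ref{cft}, it is nonzero only on a finite set $W$ of places, and these are finite places not above $T$.

Let $w\in W$. For a number field $F'$ with $F\subset F'\subset k$, consider the set of places $w'$ of $F'$ above $w$ such that $[F'_{w'}:F_w]$ is prime to $p$. These finite sets form an inverse system. Its limit is empty, because $k$ has no $p$-finite place above $w$. So the sets are empty for large $F'$. For such an $F'$, chosen to work for all $w\in W$, the class $o(\psi_e)$ vanishes at every place of $F'$ by (i) of Reminder \ref{cft}. It thus vanishes in $\coh^2(F')$, by (iii).

Replace $F$ by $F'$ and let $\psi_{e+1}$ be a lift of $\psi_e$. At each $w$ above $T$, it differs from a conjugate of $\rho_w$ modulo $\Phi_{e+1}$ by an element of $\coh^1(F_w)$. By (iv) of Reminder \ref{cft}, we may remove all these differences by twisting $\psi_{e+1}$ with a global character. This completes the induction.
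\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $g_1,\dots,g_d\in G$ lift a basis of $G/\Phi(G)$.

Assume first that infinitely many prime numbers lie below a $p$-finite place of $k$. Choose $p$-finite places $v_1,\dots,v_d$ above distinct primes, all different from $p$. Choose a number field $F\subset k$ such that each $[k_{v_i}:F_{v_i}]$ is prime to $p$. We apply Theorem \ref{HW} to the unramified homomorphisms $\Gamma_{F_{v_i}}\to G$ that send the Frobenius to $g_i$. This gives $\rho:\Gamma_F\to G$ such that the group $\rho(\Gamma_{k_{v_i}})=\rho(\Gamma_{F_{v_i}})$ contains a conjugate of $g_i$, for each $i$. Hence $\rho(\Gamma_k)=G$.

We may now assume that there is a set $T$ as in Lemma \ref{lifting}. It suffices to find $F$ and $\psi$ satisfying the hypothesis of that lemma and such that $\psi(\Gamma_k)=G/\Phi(G)$, since any lift of $\psi|_{\Gamma_k}$ is then surjective. Let $V$ be the set of finite places of $k$ above $T$. We distinguish two cases.

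Suppose that $\bigoplus_{v\in V}\coh^1(k_v)$ is infinite. Then either $d$ of its summands are nonzero, or one of them is infinite. By Corollary \ref{local}, there are a finite set $V_0\subset V$ and homomorphisms $\rho_v:\Gamma_{k_v}\to G$, for $v\in V_0$, whose images generate $G$. Take $F\subset k$ so large that the places in $V_0$ have distinct restrictions to $F$ and that each $\rho_v$ extends to $\Gamma_{F_v}$. At the other places $w$ of $F$ above $T$, let $\rho_w$ be trivial. By (iv) of Reminder \ref{cft}, some $\psi:\Gamma_F\to G/\Phi(G)$ restricts to $\rho_w$ modulo $\Phi(G)$ at all $w$ above $T$. The group $\psi(\Gamma_k)$ contains the image of $\rho_v(\Gamma_{k_v})$ for each $v\in V_0$, so it is the whole of $G/\Phi(G)$.

Suppose that $\bigoplus_{v\in V}\coh^1(k_v)$ is finite. By hypothesis, the subgroup of $\coh^1(k)$ made of the characters that vanish at all archimedean places is infinite. It therefore contains $d$ linearly independent characters that also vanish at all $v\in V$. Together they define a surjection $\Gamma_k\to G/\Phi(G)$ that is trivial at all places of $k$ above $T$. Extend it to a homomorphism $\psi$ on $\Gamma_F$, for some number field $F\subset k$. As $F$ grows, the finite sets of places of $F$ above $T$ at which $\psi$ is nontrivial form an inverse system. An element of the limit would be a place $v$ of $k$ with $\psi$ nontrivial on every $\Gamma_{F_v}$, hence on $\Gamma_{k_v}$ by compactness. So the limit is empty, and these sets are empty for large $F$. For such an $F$, the hypothesis of Lemma \ref{lifting} holds with all $\rho_w$ trivial.
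\end{proof}

\subsection{Proof of Theorem \ref{hilbertian}}\label{subsecHILB}

Let $G$ be a nontrivial finite $p$-group. Under the first alternative in (\ref{star}), Theorem \ref{algebraic} gives a Galois extension $l/k$ with group $G$. As $k$ is algebraically closed in $K$, the extension $lK/K$ has group $G$ as well.

Under the second alternative, $k(\mu_p)^\times/(k(\mu_p)^\times)^p$ is finite by Kummer theory. By (2) of Theorem \ref{regular}, the group $G$ is regular over $k$, hence over $K$. Since $K$ is Hilbertian, a suitable specialisation realises $G$ over $K$.\qed

\begin{proof}[Proof of Corollary \ref{twogroups}]
If $k$ has infinitely many totally positive square classes, the first alternative in (\ref{star}) holds for $p=2$. Assume that it has finitely many such classes and finitely many orderings. The signature map on $k^\times/(k^\times)^2$ then has finite kernel and finite image. So $k^\times/(k^\times)^2$ is finite and the second alternative holds.
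\end{proof}

\section{The remaining case}\label{secREST}

For $p=2$, condition (\ref{star}) fails when $k$ is the Pythagorean closure of $\Q$. Indeed, all totally positive elements of this field are squares, while it has infinitely many orderings and hence infinitely many square classes.

For odd $p$, the condition fails when $k$ is the maximal Galois $p$-extension of $\Q$. This field has no cyclic extension of degree $p$. On the other hand $k(\mu_p)$ is Hilbertian by Weissauer's theorem \cite[Theorem 13.9.1]{FJ}, so it has infinitely many. In this case Question \ref{question} comes close to the regular inverse Galois problem over $\Q$.

\begin{prop}
Let $p$ be odd, $k$ the maximal Galois $p$-extension of $\Q$ and $G$ a finite $p$-group. Then $G$ is realisable over the Hilbertian field $k(t)$ if and only if it is regular over some Galois number field of $p$-power degree.
\end{prop}

\begin{proof}
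Let $L/k(t)$ be Galois with group $G$. The algebraic closure of $k$ in $L$ is a Galois $p$-extension of $k$, hence it equals $k$. So $G$ is regular over $k$. The extension and the action of $G$ descend to a finite subextension of $k/\Q$, which may be taken Galois. The converse follows by extension of scalars.
\end{proof}

Over these two fields, the closed points whose residue field contains $\mu_{2p}$ have infinitely many classes modulo $p$-th powers in their residue field, again by Weissauer's theorem. The presentation of \S\ref{subsecPRES} then needs infinitely many words for each generator, and Theorem \ref{ramsey} no longer applies. We prove nothing about this case.

\end{document}
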